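\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\numberwithin{example}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\cM{\mathcal{M}}
\newcommand\M{\mathrm{M}}
\newcommand\Per{\mathrm{Per}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Determinants and quadratic rational maps]{Vandermonde determinants and quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of a theorem of DeMarco, Wang and Ye: for each $\lambda\neq0$, only finitely many conjugacy classes of postcritically-finite quadratic rational maps have a fixed point of multiplier $\lambda$. The proof applies the product formula to one Vandermonde determinant and compares the two critical orbits $p$-adically at one parameter. It uses no equidistribution, potential theory, or theory of bifurcations.
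\end{abstract}

\maketitle

\section{Introduction}

In this article, we consider postcritically-finite maps in the moduli space $\M_2$ of complex quadratic rational maps. These are the maps for which both critical points are preperiodic. Following Milnor \cite{Milnor:quad}, we write $\Per_1(\lambda)\subset \M_2$ for the curve of conjugacy classes having a fixed point of multiplier $\lambda$. Our goal is a simple proof of the main theorem of \cite{DWY}, which is a case of the dynamical Andr\'e--Oort conjecture of Baker and DeMarco \cite{BD}.

\begin{theorem}[DeMarco--Wang--Ye] \label{main}
The set of postcritically-finite maps in $\Per_1(\lambda)$ is infinite for $\lambda=0$ and finite for every other $\lambda\in\C$.
\end{theorem}

\noindent
The case $\lambda=0$ is classical. As far as we know, all earlier proofs of the finiteness go through arithmetic equidistribution. In \cite{DWY}, the authors show that the bifurcation measures have continuous potentials at infinity, compute the associated capacities, and control infinitely many places of a number field, in order to apply the quasi-adelic equidistribution theorem of \cite{Mavraki:Ye}. They then separate the two critical points by the theory of stability. The first part of that argument can now be replaced by the much more general equidistribution theorems of Yuan and Zhang \cite{Yuan:Zhang} or Gauthier \cite{Gauthier}. Building on \cite{Yuan:Zhang}, Ji and Xie proved the conjecture for all curves \cite{Ji:Xie}.

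The proof given here needs only the basic properties of the Weil height, Cauchy's inequality, and the classical fact that the cycles of a postcritically-finite map are repelling or superattracting.

For $\lambda\neq 0$ we use the family
$$f_t(z)=\frac1\lambda\Big(z+t+\frac1z\Big), \qquad t\in\C,$$
with critical points $\pm1$, and its lift
$$F_t(X,Y)=(X^2+tXY+Y^2,\ \lambda XY), \qquad z=X/Y.$$
This is the family of \cite{DWY} in the coordinate $1/z$. If $v$ is a place of a number field containing $\lambda$ and $t$, the escape rate of the critical point $+1$ is
$$H_v(t)=\lim_{n\to\infty}\frac1{2^n}\log\|F_t^n(1,1)\|_v,$$
where $\|\cdot\|_v$ is the maximum norm. The escape rate of $-1$ is $H_v(-t)$. Theorem \ref{main} follows from two opposite inequalities between these numbers.

\begin{theorem} \label{local}
Suppose that $\lambda\in\Qbar\setminus\{0\}$ is not a root of unity. There exist $\tau\in\Qbar$ and a non-archimedean place $v$ of $\Q(\lambda,\tau)$ such that $+1$ is periodic for $f_\tau$ and
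$$H_v(\tau)>H_v(-\tau).$$
\end{theorem}

\begin{theorem} \label{global}
Suppose that $\lambda\in\Qbar\setminus\{0\}$ is not a root of unity, and that $f_t$ is postcritically finite for infinitely many $t$. If $\tau\in\Qbar$ and $+1$ is preperiodic for $f_\tau$, then
$$H_v(\tau)\leq H_v(-\tau)$$
at every place $v$ of $\Q(\lambda,\tau)$.
\end{theorem}

Theorem \ref{global} takes the place of equidistribution. The postcritically-finite parameters come in pairs $\pm t$. We form a Vandermonde determinant whose nodes are many such pairs together with one multiple node at $\tau$. Its value does not change if that node is moved to $-\tau$, so at each place we may estimate it using whichever of $\pm\tau$ we prefer. The product formula then gives the inequality. Theorem \ref{local} is a direct computation with an iterate of $f_\tau$ that reduces to $z-1+1/z$ modulo a prime.

Several of the ingredients are borrowed.
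\begin{enumerate}
\item The escape rates, their symmetry, and the idea of comparing them at a single parameter come from \cite[\S3]{DWY}. The comparison there is made over $\C$ at $t=\lambda-2$, and for $\operatorname{Re}\lambda\leq 1$ it goes in the wrong direction for our purpose. The place we use is one of those studied in \cite[\S6.3]{DWY}, which prevent the bifurcation measures from being adelic.
\item Baker \cite{Baker}, building on \cite{Baker:Rumely}, estimated Vandermonde determinants in a basis made of products of coordinates of iterates. We use the analogous basis in parameter space. Multiple nodes are familiar from the work of Cantor and Straus on Lehmer's problem \cite{Cantor:Straus}.
\item Maps of the form $z+\theta+1/z$ are known to arise as limits of iterates of degenerating quadratic rational maps; see \cite{Epstein, D:moduli} and \cite{Mavraki:Ye}. Lemma \ref{orbit} is a $p$-adic form of this phenomenon.
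\end{enumerate}
The other results of \cite{DWY}, on equidistribution and on the complex bifurcation measures, are neither used nor reproved here.

\medskip\noindent{\bf Outline of the article.}
Section \ref{orbits} collects some elementary facts about the critical orbits. We prove Theorem \ref{local} in Section \ref{local section} and Theorem \ref{global} in Section \ref{global section}. In Section \ref{proof section}, we deduce Theorem \ref{main}.

\bigskip
\section{Critical orbits in the curve $\Per_1(\lambda)$}
\label{orbits}

In this section, we compute the degrees of the iterates of a critical point and bound their heights. Throughout Sections \ref{orbits}--\ref{global section}, we assume that $\lambda\in\Qbar\setminus\{0\}$ is not a root of unity. In particular, the sums
$$\sigma_i=1+\lambda+\cdots+\lambda^{i-1}, \qquad i\geq1,$$
are nonzero.

\subsection{A basis of polynomials.}
Define $P_i,Q_i\in\Z[\lambda][t]$ by
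$$Z_i(t)=(P_i(t),Q_i(t))=F_t^i(1,1),$$
so that $f_t^i(1)=P_i(t)/Q_i(t)$. The polynomials $P_i$ and $Q_i$ have no common root, because $F_t$ vanishes only at the origin. The involution $(X,Y)\mapsto(X,-Y)$ conjugates $F_t$ to $F_{-t}$. Hence $f_{-t}(z)=-f_t(-z)$, and
\begin{equation} \label{symmetry}
F_t^i(1,-1)=(P_i(-t),-Q_i(-t)).
\end{equation}

Starting from $Z_1(t)=(t+2,\lambda)$, and using $\sigma_{i+1}=\sigma_i+\lambda^i$ and $Q_{i+1}=\lambda P_iQ_i$, we find by induction that
\begin{equation} \label{degrees}
\lim_{t\to\infty}\frac{P_i(t)}{t\,Q_i(t)}=\frac{\sigma_i}{\lambda^i},
\qquad \deg Q_i=2^{i-1}-1, \qquad \deg P_i=2^{i-1}
\end{equation}
for all $i\geq1$. Set
$$E_n(t)=Z_1(t)\otimes\cdots\otimes Z_n(t).$$
The $2^n$ coordinates of this vector are the products obtained by choosing one of $P_i$ and $Q_i$ for each $1\leq i\leq n$.

\begin{lemma} \label{basis}
The coordinates of $E_n$ form a basis for the polynomials of degree less than $2^n$.
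\end{lemma}

\begin{proof}
They have degree less than $2^n$ by \eqref{degrees}. We show by induction, starting from $E_0=1$, that they are linearly independent. A linear relation takes the form $AP_n+BQ_n=0$, where $A$ and $B$ are combinations of the coordinates of $E_{n-1}$. Then $P_n$ divides $B$, while $\deg B<2^{n-1}=\deg P_n$. So $B=A=0$, and the relation is trivial.
\end{proof}

\subsection{Escape rates and heights.}
Let $k$ be a number field containing $\lambda$, and let $\cM_k$ be its set of places. For $v\in\cM_k$, we normalize $|\cdot|_v$ to extend a standard absolute value of $\Q$. We set $N_v=[k_v:\Q_v]/[k:\Q]$ and let $\C_v$ be the completed algebraic closure of $k_v$. The product formula states that $\sum_v N_v\log|\alpha|_v=0$ for $\alpha\in k^*$. The Weil height of a nonzero vector $Z$ with coordinates in $k$ is
$$h(Z)=\sum_{v\in\cM_k}N_v\log\|Z\|_v.$$
It is unchanged by scaling $Z$ or enlarging $k$. We write $h(t)=h(t,1)$ and $h(\infty)=0$. For a rational function $\varphi\in\Qbar(t)$, we have $h(\varphi(t))=(\deg\varphi)\,h(t)+O(1)$ on $\Qbar$ \cite[Theorem 3.11]{Silverman}.

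For $t\in\C_v$, put
$$c_v(t)=\max\{1,|3|_v\}\cdot\max\{|\lambda|_v,|\lambda|_v^{-1}\}\cdot\max\{1,|t|_v\}.$$
Then, for all $Z\in\C_v^2$,
\begin{equation} \label{norm bound}
c_v(t)^{-1}\|Z\|_v^2\leq\|F_t(Z)\|_v\leq c_v(t)\|Z\|_v^2.
\end{equation}
The upper bound is the triangle inequality. The lower bound follows from the identity
$$X^3=X\cdot(X^2+tXY+Y^2)-\lambda^{-1}(tX+Y)\cdot\lambda XY$$
and the same identity with $X$ and $Y$ exchanged. By \eqref{norm bound} and a telescoping sum, the limit $H_v(t)$ exists, and $\log\|Z_i(t)\|_v$ differs from $2^iH_v(t)$ by at most $\log c_v(t)$. Since $\|E_n\|_v=\prod_{i=1}^n\|Z_i\|_v$, we obtain
\begin{equation} \label{growth}
\log\|E_n(t)\|_v=2^{n+1}H_v(t)+O(n)
\end{equation}
for fixed $t$ and $v$.

The next lemma is standard; compare \cite[Theorem 4.1]{Call:Silverman}.

\begin{lemma} \label{height}
There is a constant $C=C(\lambda)$ with the following property. If $t\in\C$ and $+1$ is preperiodic for $f_t$, then $t\in\Qbar$ and $h(E_n(t))\leq Cn$ for all $n$.
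\end{lemma}

\begin{proof}
The functions $P_i/Q_i$ have distinct degrees, and two of them agree at $t$, so $t$ is algebraic. Let $\eta$ be the largest of the finitely many values $h(Z_i(t))$. Summing the logarithm of \eqref{norm bound} over all places gives
$$h(Z_{i+1}(t))\geq 2h(Z_i(t))-h(t)-O(1),$$
and so $\eta\leq h(t)+O(1)$. On the other hand, $\eta\geq 2h(t)-O(1)$, because $P_2/Q_2$ has degree $2$. The implied constants depend only on $\lambda$. Thus $h(t)$ and $\eta$ are bounded, and $h(E_n(t))=\sum_{i=1}^nh(Z_i(t))\leq n\eta$.
\end{proof}

\bigskip
\section{The escape rates are distinct}
\label{local section}

In this section, we prove Theorem \ref{local}. Our model is the map
$$g(z)=z-1+\frac1z.$$
It fixes the critical point $+1$. We will work modulo a prime for which the orbit of $-1$ lands on the pole $0$.

\subsection{Choosing the place.}
We have $g^j(-1)=-a_j/b_j$, where
$$a_0=b_0=1,\qquad a_{j+1}=a_j^2+a_jb_j+b_j^2,\qquad b_{j+1}=a_jb_j.$$
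By induction, $a_j$ is coprime to $b_j=a_0a_1\cdots a_{j-1}$. The increasing sequence $a_1=3$, $a_2=13$, $a_3=217,\ldots$ therefore consists of pairwise coprime integers, and infinitely many primes divide one of its terms. Since $\lambda$ is a unit at all but finitely many places, we can fix a prime $p$ dividing some $a_\ell$, and an extension $|\cdot|$ of the $p$-adic absolute value to $\Qbar$, so that $|\lambda|=1$.

For $x,y\in\Qbar$, not necessarily integral, write $x\equiv y$ if $|x-y|<1$. The residue field is algebraic over $\mathbb{F}_p$, so $\lambda^e\equiv1$ for some $e\geq1$, and then $\sigma_{pe}\equiv p\,\sigma_e\equiv0$. Let $m$ be the least positive integer with $\sigma_m\equiv0$. Then $m\geq2$, we have $|\sigma_i|=1$ for $1\leq i<m$, and $\lambda^m=1+(\lambda-1)\sigma_m\equiv1$.

\begin{lemma} \label{orbit}
Suppose that $|t|>1$ and $|t|^{-1}<|z|\leq1$. Then
$$f_t^i(z)\equiv\lambda^{-i}\Big(\sigma_it+z+\frac1z\Big)\qquad\mbox{for }1\leq i\leq m,$$
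and $|f_t^i(z)|=|t|$ for $1\leq i<m$.
\end{lemma}

\begin{proof}
For $i=1$ the congruence is an equality. Suppose it holds for some $i<m$. As $|\sigma_i|=1$ and $|z+1/z|<|t|$, we get $|f_t^i(z)|=|t|>1$. Hence $f_t^{i+1}(z)\equiv\lambda^{-1}(f_t^i(z)+t)$, which gives the congruence for $i+1$.
\end{proof}

\subsection{Choosing the parameter.}
We now find a parameter at which the $m$-th iterate reduces to $g$.

\begin{lemma} \label{parameter}
There is a $\tau\in\Qbar$ with $|\tau|>1$ and $f_\tau^m(1)=1$. It satisfies
\begin{equation} \label{return}
f_\tau^m(z)\equiv\lambda^{-m}g(z)\qquad\mbox{for }|\tau|^{-1}<|z|\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{degrees}, the leading coefficient of $P_m-Q_m$ is $\lambda^{-m}\sigma_m$ times that of $Q_m\in\Z[\lambda][t]$, so it has absolute value less than $1$. But $Z_1(-2)=(0,\lambda)$, so $Z_m(-2)=(\lambda^{2^{m-1}},0)$ and $|(P_m-Q_m)(-2)|=1$. Factoring $P_m-Q_m$, we see that it has a root $\tau$ with $|\tau+2|>1$, that is, with $|\tau|>1$.

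Lemma \ref{orbit} with $z=1$ now gives $\sigma_m\tau+2\equiv\lambda^m\equiv1$. So $\sigma_m\tau\equiv-1$, and \eqref{return} follows from the same lemma.
\end{proof}

Fix this $\tau$, and set $R=|\tau|>1$ and $d=2^{m-1}-1\geq1$.

\begin{lemma} \label{expansion}
For every nonzero $Z=(X,Y)\in\Qbar^2$, we have
$$\|F_\tau^m(Z)\|\leq R^d\,\|Z\|^{2^m},$$
with equality if and only if $|X|=|Y|$.
\end{lemma}

\begin{proof}
The map $F_\tau$ is homogeneous and satisfies $F_\tau(X,Y)=F_\tau(Y,X)$, so we may take $Z=(z,1)$ with $|z|\leq1$.

Suppose first that $|z|\leq1/R$. The set $\{|X|\leq1,\ |Y|\leq1/R\}$ contains $(1,z)$ and is mapped into itself by $F_\tau$. Hence $\|F_\tau^m(Z)\|=\|F_\tau^m(1,z)\|\leq1<R^d$.

Now suppose that $1/R<|z|\leq1$. For $0\leq i\leq m$, write $F_\tau^i(Z)=Y_i\cdot(z_i,1)$, where $z_i=f_\tau^i(z)$, $Y_0=1$ and $Y_{i+1}=\lambda z_iY_i^2$. Lemma \ref{orbit} gives $|z_i|=R$ for $1\leq i<m$, so $|Y_m|=|z|^{d+1}R^d$. By \eqref{return}, we have $\|(z_m,1)\|=1/|z|$. Therefore $\|F_\tau^m(Z)\|=|z|^dR^d$.
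\end{proof}

\subsection{Proof of Theorem \ref{local}.}
Let $v$ be the place of $\Q(\lambda,\tau)$ determined by $|\cdot|$. By \eqref{symmetry}, the numbers $H_v(\tau)$ and $H_v(-\tau)$ are the values of the telescoping series
$$\sum_{j=0}^\infty\frac1{2^{m(j+1)}}\log\frac{\|F_\tau^{m(j+1)}(Z)\|}{\|F_\tau^{mj}(Z)\|^{2^m}}$$
at $Z=(1,1)$ and $Z=(1,-1)$, respectively. By Lemma \ref{expansion}, each ratio of norms is at most $R^d$. For $Z=(1,1)$, every ratio equals $R^d$, because $f_\tau^{mj}(1)=1$.

When $|z|=1$, the congruence \eqref{return} reads $f_\tau^m(z)\equiv g(z)$. As $|a_j/b_j|=1$ for $j<\ell$, induction gives $f_\tau^{mj}(-1)\equiv-a_j/b_j$ for $j\leq\ell$. In particular, $|f_\tau^{m\ell}(-1)|<1$. So for $Z=(1,-1)$, the ratio with $j=\ell$ is strictly less than $R^d$. We conclude that $H_v(-\tau)<H_v(\tau)$.
\qed

\begin{example}
For $\lambda=2$, we may take $p=3$, $m=2$ and $\tau=-4/3$. The critical orbits begin $1\mapsto1/3\mapsto1$ and $-1\mapsto-5/3\mapsto-9/5$. Here $H_3(\tau)=\frac13\log3$, while $H_3(-\tau)\leq\frac14\log3$.
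\end{example}

\bigskip
\section{The determinant inequality}
\label{global section}

In this section, we prove Theorem \ref{global}. Let $\tau\in\Qbar$ now be any parameter, and set $k=\Q(\lambda,\tau)$.

\subsection{An estimate on small disks.}
To apply Cauchy's inequality, we need to bound $E_n$ near $\tau$. Disks of exponentially small radius will be enough.

\begin{lemma} \label{disks}
There are constants $A_v\geq1$, equal to $1$ for all but finitely many $v\in\cM_k$, such that
$$\|E_n(t)\|_v\leq A_v^n\,\|E_n(\tau)\|_v$$
for all $n\geq1$ and all $t\in\C_v$ with $|t-\tau|_v\leq A_v^{-n}$.
\end{lemma}

\begin{proof}
At all but finitely many places we have $c_v(t)=1$ on the disk $|t-\tau|_v\leq1$. Then $\|E_n(t)\|_v=1$ on that disk by \eqref{norm bound}, and we take $A_v=1$.

Let $v$ be one of the other places. There is a constant $A_v\geq2$ such that, whenever $|t-\tau|_v\leq\eps\leq1$ and $Z\neq0$,
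$$\|Z'-Z\|_v\leq\eps\|Z\|_v\quad\Longrightarrow\quad\|F_t(Z')-F_\tau(Z)\|_v\leq A_v\,\eps\,\|F_\tau(Z)\|_v.$$
Indeed, by homogeneity we may assume that $\|Z\|_v=1$. Then $\|F_\tau(Z)\|_v\geq c_v(\tau)^{-1}$, and the polynomial map $(t,Z)\mapsto F_t(Z)$ is Lipschitz on bounded sets.

If $|t-\tau|_v\leq A_v^{-n}$, induction from $Z_0(t)=Z_0(\tau)$ now gives
$$\|Z_i(t)-Z_i(\tau)\|_v\leq A_v^{i-n}\|Z_i(\tau)\|_v\qquad\mbox{for }0\leq i\leq n.$$
Thus $\|Z_i(t)\|_v\leq2\|Z_i(\tau)\|_v$, and we take the product over $1\leq i\leq n$.
\end{proof}

The lemma remains true if $A_v$ is increased, so we may use the same constants for $\tau$ and $-\tau$.

\subsection{Proof of Theorem \ref{global}.}
Assume that $+1$ is preperiodic for $f_\tau$, and that the set $T$ of parameters for which $f_t$ is postcritically finite is infinite. We have $T\subset\Qbar$ by Lemma \ref{height}, and $T=-T$ because $f_{-t}$ is conjugate to $f_t$.

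Let $n\geq2$ be even and put $r=2^{n/2}$, so that $E_n$ has $r^2$ coordinates. Choose a set $S\subset T\setminus\{0,\tau,-\tau\}$ with $S=-S$ and $|S|=r^2-r$. The polynomial
$$\Pi(u)=\prod_{t\in S}(u-t)$$
is even and does not vanish at $\tau$. Let $D(u_1,\ldots,u_r)$ be the determinant of the square matrix whose columns are the vectors $E_n(t)$ for $t\in S$, followed by $E_n(u_1),\ldots,E_n(u_r)$. By Lemma \ref{basis}, it is a nonzero constant multiple of a Vandermonde determinant. Hence
$$D(u_1,\ldots,u_r)=\kappa\,\prod_{j=1}^r\Pi(u_j)\,\prod_{i<j}(u_j-u_i)$$
for some nonzero $\kappa$ in the number field $L=k(S)$.

The last product is invariant under translation and homogeneous of degree $r(r-1)/2$, and it contains the monomial $u_2u_3^2\cdots u_r^{r-1}$ with coefficient $1$. So, \emph{for either choice of sign}, the coefficient of this monomial in $D(\pm\tau+u_1,\ldots,\pm\tau+u_r)$ is the same number
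$$\Delta=\kappa\,\Pi(\tau)^r=\kappa\,\Pi(-\tau)^r\in L^*.$$

Let $w$ be a place of $L$ above $v\in\cM_k$. Cauchy's inequality, which is valid over $\C_v$ for every $v$, bounds the coefficient of a monomial of degree $e$ in a polynomial by $\rho^{-e}$ times the supremum of the polynomial on the polydisk of radius $\rho$. We take $\rho=A_v^{-n}$, and we estimate the supremum by expanding the determinant into its $(r^2)!$ terms and applying Lemma \ref{disks}. Since $r(r-1)/2+r\leq r^2$, we obtain
\begin{multline} \label{local bound}
\log|\Delta|_w\leq nr^2\log A_v+\log^+|(r^2)!|_v\\
+\sum_{t\in S}\log\|E_n(t)\|_w+r\log\|E_n(\pm\tau)\|_v,
\end{multline}
again for either choice of sign.

Fix $v_0\in\cM_k$. We use \eqref{local bound} with $-\tau$ at the places above $v_0$, and with $+\tau$ at all other places. Multiply by $N_w$ and sum over $w\in\cM_L$, recalling that $\sum_{w|v}N_w=N_v$. The left side vanishes by the product formula, which leaves
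\begin{multline*}
rN_{v_0}\log\frac{\|E_n(\tau)\|_{v_0}}{\|E_n(-\tau)\|_{v_0}}\leq nr^2\sum_{v\in\cM_k}N_v\log A_v+\log\big((r^2)!\big)\\
+\sum_{t\in S}h(E_n(t))+r\,h(E_n(\tau)).
\end{multline*}
The heights contribute at most $Cnr^2$ by Lemma \ref{height}, and $\log((r^2)!)\leq nr^2\log2$. Dividing by $rN_{v_0}$, we find that
\begin{equation} \label{final bound}
\log\frac{\|E_n(\tau)\|_{v_0}}{\|E_n(-\tau)\|_{v_0}}\leq\frac{n\,2^{n/2}}{N_{v_0}}\Big(C+\log2+\sum_{v\in\cM_k}N_v\log A_v\Big).
\end{equation}
By \eqref{growth}, the left side equals $2^{n+1}\big(H_{v_0}(\tau)-H_{v_0}(-\tau)\big)+O(n)$. Letting $n\to\infty$ gives $H_{v_0}(\tau)\leq H_{v_0}(-\tau)$.
\qed

\bigskip
\section{Proof of Theorem \ref{main}}
\label{proof section}

We begin with $\lambda=0$. The curve $\Per_1(0)$ contains the polynomials $p_c(z)=z^2+c$. For each prime $q$, the polynomial $c\mapsto p_c^q(0)$ has degree $2^{q-1}\geq2$ and a simple root at $c=0$, so it also has a nonzero root. At that root, the critical point $0$ has exact period $q$. These maps are postcritically finite, and they are pairwise non-conjugate as $q$ varies.

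Now let $\lambda\neq0$. Given a quadratic map with a fixed point of multiplier $\lambda$, we move that point to $\infty$. It is not critical, so it has a second preimage, which we move to $0$. The map becomes $z/\lambda+b+c/z$ with $c\neq0$, and rescaling $z$ makes $c=1/\lambda$. Thus every class in $\Per_1(\lambda)$ contains some $f_t$.

Suppose that $f_t$ is postcritically finite for infinitely many $t$. Every cycle of a postcritically-finite rational map is repelling or superattracting \cite[Corollary 14.5]{Milnor:dynamics}. Field automorphisms of $\C$ preserve postcritical finiteness, so each of them sends $\lambda$ to a number of modulus greater than $1$. It follows that $\lambda$ is not a root of unity. It also follows that $\lambda$ is algebraic, since these automorphisms act transitively on the transcendental numbers.

Theorem \ref{local} now provides a parameter $\tau$ at which $+1$ is periodic, and a place $v$ with $H_v(\tau)>H_v(-\tau)$. This contradicts Theorem \ref{global}.
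\qed

\begin{remark}
The argument also bounds the number of postcritically-finite parameters. For a given even $n\geq2$, the set $S$ can be chosen as soon as $|T|>2^n$. So, with $\tau$ and $v_0=v$ as in Theorem \ref{local}, we have $|T|\leq2^n$ for the first even $n$ at which \eqref{final bound} fails.
\end{remark}

\bigskip

\begin{thebibliography}{DWY}

\bibitem[Ba]{Baker}
M.~Baker.
A lower bound for average values of dynamical Green's functions.
{\em Math. Res. Lett.} {\bf 13} (2006), 245--257.

\bibitem[BD]{BD}
M.~Baker and L.~DeMarco.
Special curves and postcritically finite polynomials.
{\em Forum Math. Pi} {\bf 1} (2013), e3.

\bibitem[BR]{Baker:Rumely}
M.~Baker and R.~Rumely.
Equidistribution of small points, rational dynamics, and potential theory.
{\em Ann. Inst. Fourier} {\bf 56} (2006), 625--688.

\bibitem[CSi]{Call:Silverman}
G.~S. Call and J.~H. Silverman.
Canonical heights on varieties with morphisms.
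{\em Compositio Math.} {\bf 89} (1993), 163--205.

\bibitem[CSt]{Cantor:Straus}
D.~C. Cantor and E.~G. Straus.
On a conjecture of D.~H. Lehmer.
{\em Acta Arith.} {\bf 42} (1982), 97--100.

\bibitem[De]{D:moduli}
L.~DeMarco.
The moduli space of quadratic rational maps.
{\em J. Amer. Math. Soc.} {\bf 20} (2007), 321--355.

\bibitem[DWY]{DWY}
L.~DeMarco, X.~Wang, and H.~Ye.
Bifurcation measures and quadratic rational maps.
{\em Proc. Lond. Math. Soc.} (3) {\bf 111} (2015), 149--180. arXiv:1404.7417.

\bibitem[Ep]{Epstein}
A.~L. Epstein.
Bounded hyperbolic components of quadratic rational maps.
{\em Ergodic Theory Dynam. Systems} {\bf 20} (2000), 727--748.

\bibitem[Ga]{Gauthier}
T.~Gauthier.
Good height functions on quasi-projective varieties: equidistribution and applications in dynamics.
arXiv:2105.02479.

\bibitem[JX]{Ji:Xie}
Z.~Ji and J.~Xie.
DAO for curves.
arXiv:2302.02583.

\bibitem[MY]{Mavraki:Ye}
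N.~M. Mavraki and H.~Ye.
Quasi-adelic measures and equidistribution on $\mathbb{P}^1$.
arXiv:1502.04660.

\bibitem[Mi1]{Milnor:quad}
J.~Milnor.
Geometry and dynamics of quadratic rational maps.
{\em Experiment. Math.} {\bf 2} (1993), 37--83.

\bibitem[Mi2]{Milnor:dynamics}
J.~Milnor.
{\em Dynamics in One Complex Variable}, third edition.
Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem[Si]{Silverman}
J.~H. Silverman.
{\em The Arithmetic of Dynamical Systems}.
Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem[YZ]{Yuan:Zhang}
X.~Yuan and S.-W. Zhang.
Adelic line bundles on quasi-projective varieties.
arXiv:2105.13587.

\end{thebibliography}

\end{document}
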